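# An exact criterion for the 3×3 distortion in a two-orbital model of Sn/Ge(111)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a criterion that decides between the flat Mott state and the "one up, two down" 3×3 state of α-phase adsorbates, in a model containing both the adatom dangling bond and the Ge–Ge bond beneath it. Electron repulsion is treated exactly and no unit cell is assumed. The criterion compares a lattice relaxation energy with a charge-transfer energy, and is the same for every Hubbard $U$ from a finite threshold to infinity. For weak orbital overlap the 3×3 pattern has no defects, although it is coupled to a Fermi sea of arbitrary bandwidth. A bond density wave follows as a limiting case. In the one-band model, no Holstein coupling can stabilize a strong distortion of this symmetry at large $U$.

## I. Introduction

A third of a monolayer of tetravalent adatoms on a (111) semiconductor surface, the α-phase, forms a triangular lattice of half-filled dangling bonds. These surfaces do not all behave alike. SiC(0001) stays flat and insulates, whereas Sn/Ge(111) buckles on cooling into a metallic 3×3 structure with one adatom up and two down, called 1U [1]. Its state at the lowest temperatures is disputed [2].

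De Gironcoli *et al.* [3] found by density functional theory that the 1U state lies below a flat magnetic one. They attributed this to a bond density wave involving the Ge–Ge bond under each adatom, and argued that the repulsion $U$ should therefore matter little. Later calculations related the distortion to a soft phonon [4] and to the proximity of the valence band, and found the sequence 0U, 1U, 2U, 3U under strain [5]. Adding $U$ to the functional restores a Mott state [6], while nonlocal exchange favors 1U in Pb/Ge(111) [7]. One-band models have been studied by Hartree–Fock [8] and dynamical mean-field methods [9].

All these works approximate the repulsion, and those that relax the atoms do so in a prescribed cell. The closest rigorous results, for the triangular Falicov–Kimball model [10] and in quantum Pirogov–Sinai theory [11], are expansions about insulators. To our knowledge it has not been proved, even in a model, that the 1U state can survive strong repulsion.

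Here we give such a proof, identify the inequality that selects the ground state, and show that the result fails if the Ge–Ge orbital is removed. The physical ingredients are Anderson's negative $U$ and the charge-transfer picture [12], much as in ligand-hole theories of the nickelates [13]. The main technical step is a bound on the energy of domain walls in the presence of a Fermi sea.

## II. Method

The adatoms form a periodic $L\times L$ triangular lattice, with $L$ divisible by 3, $N=L^2$ sites and $2N$ triangles. Three-sublattice order is 3×3 order of the substrate. The operator $a^\dagger_{i\sigma}$ creates a *hole* in dangling bond $i$, and $b^\dagger_{i\sigma}$ creates one in the bonding orbital of the Ge–Ge bond below. A neutral unit has one hole. With $n_i$ the number of $a$ holes,

$$H=U\sum_i n_{i\uparrow}n_{i\downarrow}+\sum_{ij\sigma}\varepsilon_{ij}b^\dagger_{i\sigma}b_{j\sigma}+Y-\sum_i x_i(1-n_i)+\tfrac12\,x\cdot G^{-1}x,$$

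$$Y=t\sum_{\langle ij\rangle\sigma}a^\dagger_{i\sigma}a_{j\sigma}+\gamma\sum_{i\sigma}a^\dagger_{i\sigma}b_{i\sigma}+{\rm h.c.}$$

The real matrix $\varepsilon$ has diagonal $\varepsilon_b$ and nearest-neighbor hopping $t_b$. Its band $\varepsilon_k$ has width $W_b=9|t_b|$ and minimum $\Delta>0$, the charge-transfer gap.

The classical variable $x_i$ is the lowering of electron level $i$ caused by harmonic displacements of all atoms, substrate included. It is positive when the adatom rises. We take $G_{ii}=\lambda$, $G_{ij}=-J$ for neighbors and zero otherwise, with $\lambda>6J>0$. The lattice is then stable and is softest at the zone corner K, as in Ref. [4]. We assume

$$3\lambda\le U\le\infty$$

and write $\tau=3|t|+|\gamma|$. For $U=\infty$, states with $n_i=2$ are excluded.

In an electronic state $\rho$, let $p_i$ and $d_i$ be the probabilities of $n_i=0$ and $n_i=2$. The excess electron charge is $q_i=p_i-d_i$, and the relaxed lattice has $x=Gq$. Let $\Gamma$ be the one-body density matrix of the $b$ holes, so that $0\le\Gamma\le1$. The relaxed energy minus $\mu(\langle N_{\rm holes}\rangle-N)$ is

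$$\Omega_\mu[\rho]=\mathcal C+{\rm Tr}\,h\Gamma+\langle Y\rangle,\qquad h=\varepsilon-\mu,$$

$$\mathcal C=\sum_i\Big(Ud_i+\mu q_i-\frac\lambda2q_i^2\Big)+J\sum_{\langle ij\rangle}q_iq_j .$$

We may take $\rho$ to commute with fermion parity. Neutrality is imposed on average: a *ground state* is a statistical mixture of relaxed states with mean hole number $N$ and least mean energy.

For $q_i=s_i\in\{0,1\}$, meaning down or up, and $d_i=0$, $\mathcal C$ becomes the familiar lattice gas [14]

$$I(s)=-D\sum_is_i+J\sum_{\langle ij\rangle}s_is_j=\sum_\triangle\Big[\frac J4k_\triangle(k_\triangle-1)-\frac D6k_\triangle\Big].$$

Here $D=\lambda/2-\mu$, and $k_\triangle$ is the sum of $s$ over a triangle. Raising $k_\triangle$ by one costs $(3Jk_\triangle-D)/6$. Let $\delta>0$ be the distance of $D$ from the thresholds $0,3J,6J$, and let $m$ be the number of thresholds below $D$. Then

$$I(s)\ge I_m+\frac\delta6\sum_\triangle|k_\triangle-m|, \tag{1}$$

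where $I_m$ is the energy of an *mU pattern*, in which $m$ of the three sublattices are up. Since $I$ is affine in each variable, averaging over independent $s_i$ extends (1) to $s_i\in[0,1]$.

**Lemma.** Let $|\mu|\le\lambda$ and $v_i=p_i(1-p_i)+d_i$.

(a) Each term of $Y$ containing $a_i$, summed over spin and with its conjugate, has expectation at most $4\sqrt{v_i}$ times its amplitude in modulus. Hence $|\langle Y\rangle|\le4\tau\sum_i\sqrt{v_i}$.

(b) For real $y$,
$$Ud_i+(\mu+y)q_i-\frac\lambda2q_i^2\ge(y-D)p_i+\frac\lambda2p_i(1-p_i)+\Big(U-\frac{3\lambda}2-|y|\Big)d_i .$$

(c) $\mathcal C\ge I(p)+\frac\lambda2\sum_iv_i$.

*Proof.* For any other orbital $c$, the operator $X=\sum_\sigma c^\dagger_\sigma a_{i\sigma}$ is a ladder operator for a pseudospin of size at most 1, so $\|X\|=\sqrt2$. It lowers $n_i$ by one. Applying the Schwarz inequality to the transitions $1\to0$ and $2\to1$ gives
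$$|\langle X\rangle|\le\sqrt2\Big(\sqrt{p_i(1-p_i)}+\sqrt{d_i}\Big)\le2\sqrt{v_i}.$$
Sharing each $t$ term between its two sites proves (a). Part (b) follows from $q_i^2\le p_i^2+d_i$. For (c), use (b) with $y=0$, the bound $q_iq_j\ge p_ip_j-d_i-d_j$, and $U-3\lambda/2-6J\ge\lambda/2$. ∎

Below, $c$ and $C$ denote positive numerical constants.

## III. Results

We begin with the competition between flat and distorted states. Let $F_m$ be the Fermi level of the bond band when it holds $m/3$ holes per site. Define four windows:

| State | Window | Reference value of $\mu$ |
|---|---|---|
| 0U | $\lambda/2<\Delta$ | $\min(\Delta,\lambda)$ |
| 1U | $F_1<\lambda/2<F_1+3J$ | $F_1$ |
| 2U | $F_2+3J<\lambda/2<F_2+6J$ | $F_2$ |
| 3U | $F_3+6J<\lambda/2$ | $F_3$ |

The reference value fixes $D$ and $\delta$. Let $\Gamma_0$ be the projector on $h<0$. Let $\nu_{k\sigma}$ and $\nu^0_k$ be the momentum occupations of $\Gamma$ and $\Gamma_0$.

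**Theorem 1.** In the $m$U window, for all $\tau$ and all $U\in[3\lambda,\infty]$, every ground state satisfies, on average over the mixture,

$$\frac\delta6\sum_\triangle\Big|\sum_{i\in\triangle}p_i-m\Big|+\frac\lambda4\sum_iv_i+\sum_{k\sigma}|\varepsilon_k-\mu|\,|\nu_{k\sigma}-\nu_k^0|\le\frac{16N\tau^2}\lambda. \tag{2}$$

*Proof.* The Lemma gives
$$\Omega_\mu\ge I(p)+{\rm Tr}\,h\Gamma+\sum_i\Big(\frac\lambda2v_i-4\tau\sqrt{v_i}\Big). \tag{3}$$
An $m$U pattern times a Fermi sea of $mN/3$ bond holes is neutral and has energy $\Omega^0(\mu)=I_m+{\rm Tr}\,h\Gamma_0$. The ground state cannot lie higher. The last sum in (2) equals ${\rm Tr}\,h(\Gamma-\Gamma_0)$. Now use (1) and $\lambda v/4-4\tau\sqrt v\ge-16\tau^2/\lambda$. ∎

Thus, for $\tau^2\ll\lambda\delta$, the 0U window has one hole and one spin on nearly every adatom. This is the flat Mott state. In the 1U window nearly every triangle has one filled dangling bond, and the displaced holes nearly form a Fermi sea.

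Minimizing each bracket in (3) also gives, for $\Omega(\mu)=\min_\rho\Omega_\mu[\rho]$ and $|\mu|\le\lambda$,

$$\Omega^0(\mu)-8N\tau^2/\lambda\le\Omega(\mu)\le\Omega^0(\mu). \tag{4}$$

For $t_b\ne0$ and $N\to\infty$, the curvature of $\Omega^0/N$ in the 1U window is minus the bond density of states. A charge gap is an interval on which $\Omega$ is linear. Comparing the midpoint of that interval with its ends in (4) bounds any gap, for small $\tau$, by $8\tau/\sqrt{\lambda\varrho}$. Here $\varrho$ is the least density of states per site near $F_1$.

The 1U window is sharp as $\tau\to0$. Just below it, moving a small fraction of the bond holes onto up adatoms gains an energy proportional to $N$. Just above it, so does the reverse transfer from one down sublattice. By (3), the overlaps can recover at most $8N\tau^2/\lambda$.

Equation (2) does not yet imply long-range order, because it allows a small density of domain walls. The Fermi sea mediates long-range oscillating forces between adatoms, and cutting it along a wall costs an energy of order $W_b$ per site, which may far exceed $\delta$. Our main result is that walls and point defects are nevertheless absent.

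**Theorem 2.** There is a numerical constant $C$ with the following property. Let the parameters lie in the $m$U window, $m\ge1$, with $F_m$ and $\delta$ evaluated for $N\to\infty$, and let

$$\tau^2/\lambda\le\delta\,e^{-C(1+W_b/\delta)}. \tag{5}$$

Then, for all large $N$ and all $U\in[3\lambda,\infty]$, every member of a ground state has a perfect $m$U pattern $s$:
$$|q_i-s_i|\le512\,\tau^2/\lambda^2\qquad\text{at every site}.$$
In the 1U state, $x_i=\lambda$ on one sublattice and $x_i=-3J$ on the other two, to within $1024\,\tau^2/\lambda$.

*Proof.* In Steps 1–5 we fix $|\mu|\le\lambda$ and prove the conclusion for every minimizer $\rho$ of $\Omega_\mu$. There we assume (5) with $W_b$ replaced by $B=\|h\|\ge|t_b|$, and $m=0$ is allowed. Since $\delta\le3\lambda/2$, the ratio $\tau/\lambda$ is small.

The argument realigns domains, in the spirit of Dobrushin [15]. It joins them by smooth many-body localization [16], with a logarithmic cutoff of the kind used in two-dimensional spin systems [17].

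*Step 1: every adatom is up or down.* Replace the state of orbital $a_i$ by one with $n_i=0$ or $n_i=1$, keeping the reduced state of all other orbitals. The terms of $\mathcal C$ involving $i$ are the left side of Lemma (b), with $y=J\sum_{j\sim i}q_j$ and $|y|<\lambda$. The better replacement changes them to $\min(0,y-D)\le(y-D)p_i$. It also removes the terms of $Y$ containing $a_i$. Since $\Omega_\mu$ cannot decrease,
$$\frac\lambda2p_i(1-p_i)+\Big(U-\frac{5\lambda}2\Big)d_i\le8\tau\sqrt{v_i}.$$
Using $U-5\lambda/2\ge\max(\lambda/2,U/6)$, we obtain
$$v_i\le256\,\tau^2/\lambda^2,\qquad Ud_i\le768\,\tau^2/\lambda. \tag{6}$$

Call a state *admissible* if it obeys (6) at every site. Round $p_i$ to $s_i\in\{0,1\}$, so that $|q_i-s_i|\le2v_i$. For admissible states write
$$\Omega_\mu=I(s)+\sum_iE_i,\qquad E_i=e_i+A_i,\qquad e_i={\rm Re}\sum_\sigma(h\Gamma)_{i\sigma,i\sigma},$$
$$A_i=Ud_i+\mu(q_i-s_i)-\frac\lambda2(q_i^2-s_i^2)+\frac J2\sum_{j\sim i}(q_iq_j-s_is_j)+\langle Y_i\rangle .$$
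Here $Y_i$ is the $\gamma$ term at $i$ plus half of the six adjoining $t$ terms. The quantity $A_i$ involves only $b_i$, $a_i$ and the neighboring $a_j$. By (6) and Lemma (a), $|A_i|\le\kappa:=2400\,\tau^2/\lambda$.

*Step 2: reference states.* For each $m$U pattern $\alpha$ (there are at most three), let $\rho_\alpha$ minimize $\sum_iE_i$ among admissible states with that pattern. By translation symmetry the minimum $Ne_*$ is independent of $\alpha$. Let $\bar E^\alpha_i$ be the average of $E_j[\rho_\alpha]$ over the sublattice of $i$. These averages sum to $3e_*$ on every triangle.

Let $e_0={\rm Tr}\,h\Gamma_0/N$. The pattern times the Fermi sea is admissible and has $A_i=0$, so $e_*\le e_0$. Since $|A_i|\le\kappa$, the matrix $Q=\Gamma_\alpha-\Gamma_0$ satisfies
$$0\le{\rm Tr}\,hQ\le N\kappa,\qquad|e_*-e_0|\le\kappa .$$
From $\Gamma_\alpha^2\le\Gamma_\alpha$ and $|h|(1-2\Gamma_0)=h$ follows the standard inequality ${\rm Tr}\,|h|Q^2\le{\rm Tr}\,hQ$ [18]. Hence
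$$\sum_i(e_i[\rho_\alpha]-e_0)^2\le2\,{\rm Tr}\,h^2Q^2\le2BN\kappa .$$
Averaging over a sublattice gives
$$|\bar E_i^\alpha-e_*|\le\omega:=2\kappa+\sqrt{6B\kappa}. \tag{7}$$

*Step 3: domains and cutoff.* Suppose $\rho$ has $n\ge1$ bad triangles, meaning triangles with $k_\triangle\ne m$. Let $Z$ be the set of their vertices, so $|Z|\le3n$. Each good triangle determines a pattern, and good triangles sharing an edge determine the same one. The sites outside $Z$ therefore split into domains $\Lambda_\alpha$, and no bond joins two different domains.

Let $r_i$ be the lattice distance from $i$ to $Z$. For an integer $\ell\ge1$ set
$$\theta_i=\frac\pi2\max\Big(0,\,1-\frac{\ln(1+r_i)}{\ln(1+\ell)}\Big),\qquad R=\{i:r_i\le\ell\}.$$
At most $36(1+r)|Z|$ bonds join distance $r$ to distance $r+1$. Across each of them, $\theta$ changes by at most $\pi/[2(1+r)\ln(1+\ell)]$. Thus
$$\mathcal D:=\sum_{\langle ij\rangle}(\theta_i-\theta_j)^2\le\frac{Cn}{\ln(1+\ell)},\qquad|R|\le Cn\ell^2. \tag{8}$$

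*Step 4: joining states.* For a real function $f$ on the sites, the identity $2f_if_j=f_i^2+f_j^2-(f_i-f_j)^2$ gives
$$\Big|{\rm Tr}\,hf\Gamma f-\sum_if_i^2e_i\Big|\le2B\sum_{\langle ij\rangle}(f_i-f_j)^2. \tag{9}$$

Set $\theta^\alpha=\theta$ on $\Lambda_\alpha$ and $\theta^\alpha=\pi/2$ elsewhere. Every bond leaving $\Lambda_\alpha$ ends in $Z$, so the sum of squared differences of $\theta^\alpha$ is at most $\mathcal D$.

Take two copies of the system, the first in state $\rho$ and the second in state $\rho_\alpha$. Define $\tilde a_i=a_i^{(1)}$ on $\Lambda_\alpha$ and $\tilde a_i=a_i^{(2)}$ elsewhere. Define also
$$\tilde b_i=\cos\theta^\alpha_i\;b_i^{(1)}+\sin\theta^\alpha_i\;b_i^{(2)}.$$
These operators obey the canonical anticommutation relations. Restricting the product state to them gives an admissible state with the perfect pattern $\alpha$, whose $\sum_iE_i$ is therefore at least $Ne_*$.

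Cross terms vanish by parity, so the bond density matrix of this state is
$$\cos\theta^\alpha\,\Gamma\cos\theta^\alpha+\sin\theta^\alpha\,\Gamma_\alpha\sin\theta^\alpha .$$
Its $A_i$ equals $\cos^2\theta_i^\alpha A_i[\rho]+\sin^2\theta_i^\alpha A_i[\rho_\alpha]$ exactly outside $R$, and to within $2\kappa$ inside $R$.

Apply (9) to both terms of the density matrix, and subtract $Ne_*=\sum_iE_i[\rho_\alpha]$. Then average over the translates of $\rho_\alpha$ that preserve its pattern. The result is
$$\sum_i\cos^2\theta_i^\alpha\,\big(E_i[\rho]-\bar E_i^\alpha\big)\ge-2B\mathcal D-2\kappa|R|. \tag{10}$$

Near the defects we compare with the free Fermi sea instead. The matrix $\sin\theta\,\Gamma\sin\theta+\cos\theta\,\Gamma_0\cos\theta$ lies between 0 and 1, so its energy is at least $Ne_0$. By (9),
$$\sum_i\sin^2\theta_i\,\big(E_i[\rho]-e_0\big)\ge-2B\mathcal D-\kappa|R|. \tag{11}$$

*Step 5: summation.* We have $\sin^2\theta_i+\sum_\alpha\cos^2\theta_i^\alpha=1$. Adding (11) to the inequalities (10) gives
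$$\sum_iE_i[\rho]\ge\sum_ig_i-8B\mathcal D-7\kappa|R|,\qquad g_i=\sin^2\theta_i\,e_0+\sum_\alpha\cos^2\theta^\alpha_i\,\bar E^\alpha_i .$$
By (7), $|g_i-e_*|\le\omega$ everywhere. A triangle that avoids $R$ lies in one domain and has $\theta=0$, so its three $g_i$ sum to exactly $3e_*$. At most $6|R|$ triangles meet $R$, and each site belongs to six triangles. Hence $\sum_ig_i\ge Ne_*-3\omega|R|$. With (1) and (8),
$$\Omega_\mu[\rho]-\Omega_\mu[\rho_\alpha]\ge n\Big[\frac\delta6-C_1\Big(\frac B{\ln(1+\ell)}+\omega\ell^2\Big)\Big],$$
where $C_1$ is numerical.

Choose $\ell=\lceil e^{24C_1B/\delta}\rceil$, which makes the first error term at most $\delta/24$. For $C$ large enough, (5) makes the second at most $\delta/24$ too. The right side is then positive, contradicting the minimality of $\rho$. So $n=0$ and the pattern is perfect.

*Step 6: neutrality.* For $|\mu-F_m|\le\delta/2$ we have $|\mu|\le\lambda$ and $B\le W_b+\delta/2$, and $D$ stays at least $\delta/2$ from the thresholds. Steps 1–5 therefore apply throughout this interval, after increasing $C$.

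The slope of $\Omega^0/N$ is $m/3$ minus the free bond-hole density. The level $F_m$ is interior to the bond band, where the density of states is at least $c/W_b$. Thus, for large $N$,
$$\Omega^0(F_m)-\Omega^0(F_m\pm\delta/2)\ge\frac{cN\delta^2}{\delta+W_b}.$$
This also holds for $W_b=0$. By (4) and (5), the concave function $\Omega(\mu)$ attains its maximum at some $\mu_*$ in the interval.

At a maximum the one-sided slopes bracket zero, so some mixture of minimizers of $\Omega_{\mu_*}$ is neutral. The least neutral energy is therefore $\Omega(\mu_*)$, and every ground state consists of such minimizers. The statement about $x$ follows from $x=Gq$. ∎

To see where the displaced holes go, consider a narrow bond band. Each adatom and its Ge–Ge bond then act as a small molecule, like the cluster studied in Ref. [3].

**Theorem 3.** Fix $\lambda,J,\varepsilon_b$ with $3J/2<\lambda/2-\varepsilon_b<3J$. Let $\gamma\to0$ with $t,t_b=o(\gamma^2)$. For large $N$ the ground state is 1U. Uniformly in $U$, the mean number of bond holes tends to 0 under up adatoms and to $1/2$ under down adatoms. These holes form singlets with the adatom spins.

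*Proof.* Theorem 2 applies. Each member of the ground state minimizes $H-\mu_*N_{\rm holes}$ at its own $x$. The intersite terms have norm $o(\gamma^2)N$. So the mean excitation energy per isolated unit, above its lowest level, is $o(\gamma^2)$.

Levels with $n_i\ne1-s_i$ at $\gamma=0$ lie a finite energy higher. The others follow from second-order perturbation theory. The $O(\gamma^2)$ deviations of $x_i$ affect their spacings only at order $\gamma^4$. Put
$$g=\frac{\gamma^2}{\varepsilon_b+3J},\qquad g'=\frac{\gamma^2}{U-\varepsilon_b-3J},\qquad g_u=\frac{\gamma^2}{\lambda-\varepsilon_b},$$
and $\zeta=\varepsilon_b-\mu_*-g-2g'$. Relative to the same unit with no bond hole, the levels are, up to $O(\gamma^4)$:

| Unit | Bond holes | Energy |
|---|---|---|
| down | one, singlet | $\zeta$ |
| down | one, triplet | $\zeta+2g+2g'$ |
| down | two | $2\zeta+3g+3g'$ |
| up | $j=1,2$ | $j(\zeta+g+2g'-g_u)$ |

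If $\zeta/\gamma^2$ stayed above a positive number along a sequence, the hole density would tend to $2/3$. If it stayed below a negative number, the density would be at least $4/3-o(1)$. Neutrality therefore forces $\zeta=o(\gamma^2)$.

The hypothesis gives $g>g_u$. So the only states with nonvanishing weight are those with no bond hole and the singlets on down units. Neutrality fixes the singlet fraction on down units at $1/2$. ∎

This is a bond density wave: the bond under the raised adatom is full and the others are depleted. The singlet is of Zhang–Rice type [19] and plays the role of an empty mid-gap state. With that identification the mid-gap occupation is 2 on up adatoms and averages $1/2$ on down adatoms, as in the density functional calculations [3,5].

We can now say why $U$ drops out. Raising an adatom gains the relaxation energy $\lambda/2$ and expels a hole. The hole enters a Ge–Ge bond at cost $F_1$, and no dangling bond has to hold two. A small charge-transfer gap and a soft lattice thus favor the distortion, as suggested in Ref. [3]. Lowering the gap takes the model through the sequence of states found in Ref. [5].

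A soft bond that cannot accept holes is not enough.

**Theorem 4.** Remove the $b$ orbitals. Allow any $U$, any translation-invariant hoppings $t_{ij}$ with $t_{ii}=0$, and any translation-invariant compliance $G$. Add a repulsion $V\sum_{\langle ij\rangle}\hat q_i\hat q_j$, where $\hat q_i=1-n_i$ and $V\ge0$. Let $w^2=\sum_j|t_{ij}|^2$. If $U-3V>9w$, no state with sublattice charges $(\eta,-\eta/2,-\eta/2)$ and $1/2\le|\eta|\le1$ is a ground state.

*Proof.* Put $U'=U-3V$. At neutrality the interaction energy is
$$\frac{U'}2\sum_i\langle\hat q_i^2\rangle+\frac V4\sum_\triangle\Big\langle\Big(\sum_{i\in\triangle}\hat q_i\Big)^2\Big\rangle .$$
Since $\langle\hat q_i^2\rangle\ge|q_i|$, this is at least $U'|\eta|$ per three-site cell. The charges have wave vectors $\pm$K, so the lattice contributes $-\frac34G_{\rm K}\eta^2$ per cell.

The spin-averaged one-body matrix $P$ obeys $P^2\le P$, whence $\sum_{j\ne i}|P_{ij}|^2\le(1-q_i^2)/4$. By the Schwarz inequality, the kinetic energy per cell is at least
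$$-w\sum_{i\in\rm cell}\sqrt{1-q_i^2}\ge-3w(1-\eta^2/4).$$

The localized states with charges $(0,0,0)$ and $(1,0,-1)$ have energies $0$ and $U'-G_{\rm K}$ per cell. The lower of these is at most $\frac34\eta^2(U'-G_{\rm K})$. Our state lies above it by at least
$$U'|\eta|\Big(1-\frac34|\eta|\Big)-3w\Big(1-\frac{\eta^2}4\Big)>3w\,(2|\eta|-1)(1-|\eta|)\ge0 .\qquad∎$$

For nearest-neighbor hopping the condition reads $U-3V>\sqrt6\,W$, with $W$ the surface bandwidth. The state of Ref. [3] has $\eta=1$. Hartree–Fock theory shows that electron–phonon coupling can offset a moderate $U$ [8]. Theorem 4 limits this compensation, however strong the coupling.

These are theorems about models, and their scope is limited. Condition (5) requires much weaker hybridization than Sn/Ge(111) has, so the experimental dispute [2] is not settled here. The preference of the lattice for K is an input. We have not determined the spin order, proved a strictly nonzero Mott gap or a strictly zero 1U gap, or treated the intervals between the windows.

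In summary, the Ge–Ge bond allows the 1U distortion to survive arbitrarily strong repulsion. For weak overlap the ground state is the flat Mott state when $\lambda/2<\Delta$, and has perfect 3×3 order when $F_1<\lambda/2<F_1+3J$. Without the bond orbital, a distortion of comparable amplitude and symmetry is excluded at large $U$.
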